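# A short proof that locally constant 2-nets form an operadic category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pimenov and Toledo showed that locally constant 2-nets form an operadic category which contains the 2-trees as a full subcategory, and in which every morphism is a composite of elementary ones. We give a short, self-contained proof. It rests on one invariant, the *seams* of a prenet. A map is universally locally constant exactly when it acts on seams, and a morphism of the localized category is determined by its action on columns and seams.

## 1. The theorem

The Koszul duality theory of Batanin and Markl [BM2, BM3] uses factorizations of morphisms into elementary ones. Batanin's 2-trees [B] do not always admit such factorizations. Pimenov and Toledo [PT] introduced 2-nets to remedy this. We first recall their definitions.

### Definitions

A *chain* is a finite totally ordered set. Intervals are nonempty, and *monotone* means weakly increasing.

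A **prenet** $S$ (a connected pruned 2-prenet with tassels in [PT]) has a nonempty chain of *columns* and a chain of *cells*. Each cell $x$ is either a *core* or a *tassel*, and has a *support* $p(x)$, which is an interval of columns. Let $S(i)$ be the chain of cells whose support contains $i$, and let $\prec$ be the partial order generated by these chains. We require that every $S(i)$ is nonempty, and that $p(x)$ lies entirely to the left of $p(y)$ whenever $x<y$ and $x\not\prec y$. The prenet $I$ has one column and one cell, a core.

A **map** $f:S\to T$ consists of a monotone surjection on columns and a function on cells taking cores to cores, such that:

- **(M1)** $f$ restricts to a monotone surjection $S(i)\to T(fi)$ for each column $i$.
- **(M2)** If $x$ is the first (last) cell over $fx$ in one column of $p(x)$, then it is so in every column of $p(x)$.

In [PT], (M1) is phrased as preservation of $\prec$ together with $p(f^{-1}y)=f^{-1}(p(y))$. Condition (M2) is phrased as disjointness of the supports of the first (last) cells over each $y$. Both conditions are stable under composition. Prenets have no nontrivial automorphisms, so we identify isomorphic ones.

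The **fibre** $f^{-1}(y)$ consists of the cells over $y$ and the columns over $p(y)$. It is $\prec$-convex, so it is a prenet with the order induced from $S$.

A **weak equivalence** is a map $w$ that is bijective on cores and satisfies $p(x)=w^{-1}(p(wx))$ for all $x$. This equation and (M1) imply (M2). Weak equivalences form a subcategory $\mathcal W$. Those that are bijective on columns are *tassel collapses*.

A map $f:S\to T$ is **locally constant** if the following holds for every tassel collapse $g:T\to T'$. For every cell $y$ of $T$ such that $y$ and $gy$ are both cores or both tassels, there is a weak equivalence $(gf)^{-1}(gy)\to f^{-1}(y)$.

A *lift* of $f$ along a weak equivalence $g:T'\to T$ is a map $f':S'\to T'$ with $gf'=fg'$ for some weak equivalence $g':S'\to S$. The map $f$ is **universally locally constant** (ULC) if it has a locally constant lift along every such $g$. The category $\mathcal N$ of **locally constant 2-nets** is the localization at $\mathcal W$ of the category of prenets and ULC maps.

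A **2-tree** is a monotone map of chains $A_2\to A_1$ with $A_1\ne\emptyset$. A morphism in $\mathrm{Tree}$ is a commutative square in which $A_1\to B_1$ is a monotone surjection and $A_2\to B_2$ is monotone over each element of $A_1$. This is the category $(2\text{-Tree},\mathrm{Epi}_1)$ that [PT] embed.

Let $\mathrm{Fin}$ be the category of the sets $\{1,\dots,n\}$, $n\geq0$, with subsets renumbered in increasing order. A category $\mathcal O$ with a chosen terminal object $U$ is **operadic** [BM1] when it is equipped with a functor $|{-}|:\mathcal O\to\mathrm{Fin}$ with $|U|=\{1\}$, and functors $\mathrm{Fib}_y:\mathcal O/Y\to\mathcal O$ for $y\in|Y|$, such that:

- **(O1)** $|\mathrm{Fib}_y(-)|$ is the preimage of $y$, on objects and on morphisms.
- **(O2)** $\mathrm{Fib}_y(\mathrm{id}_Y)=U$.
- **(O3)** $\mathrm{Fib}_1:\mathcal O/U\to\mathcal O$ is the domain functor.
- **(O4)** For $\xi:X\to Y$ and $y=|\xi|(x)$, the composite $\mathcal O/X\to\mathcal O/\mathrm{Fib}_y(\xi)\to\mathcal O$ of $\mathrm{Fib}_y$ and $\mathrm{Fib}_x$ equals $\mathrm{Fib}_x$.

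As in [PT], a morphism is **elementary** if at most one of its fibres differs from $U$.

**Theorem** (Pimenov–Toledo).

1. *The category $\mathcal N/I$, with one object chosen in each weak equivalence class, is operadic. Cardinality is the set of cores, and the fibres are those of prenet maps, up to weak equivalence.*
2. *There is a fully faithful functor $J:\mathrm{Tree}\to\mathcal N/I$, sending a tree to a prenet with columns $A_1$ and cores $A_2$.*
3. *Every morphism of $\mathcal N$, and hence of $\mathcal N/I$, is a composite of elementary morphisms.*

### Previous work and what is new

To my knowledge, the only previous proof is that of [PT, §§2–5]. It develops pushouts of weak equivalences, minimal prenets, two homotopy relations on maps, two colimit formulas for hom-sets, and an assembly construction. It then checks the fibre functors against the relations defining the colimit.

The proof below needs none of these. Its new ingredients are:

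- a one-line characterization of ULC maps (Proposition 5);
- a faithful functor from $\mathcal N$ to finite combinatorial data (Proposition 7), from which parts 1 and 2 follow directly;
- an explicit factorization that treats the cores in any prescribed order.

It also repairs two steps of [PT], as explained in §8.

From [PT] I keep the ideas of lifting by inserting tassels, padding cores with tassels, filling empty fibres of tree maps with tassels, and separating fibres by a tassel. Lemma 1 views prenets as Viennot's heaps of segments [V] in lexicographic normal form. The seam maps adapt Joyal's duality between ordinals and intervals [J], and the use of fractions follows [GZ]. No result from these sources is assumed.

## 2. Towers and seams

The first lemma lets us build prenets column by column.

**Lemma 1.** *Suppose given columns, cells and supports, with each $S(i)$ nonempty, and total orders on the sets $S(i)$ that agree on their intersections. Exactly one total order on the cells induces these orders and makes $S$ a prenet.*

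*Proof.* Write $x\to y$ if $x$ precedes $y$ in some column. Suppose there is a cycle. On a shortest one, choose the cell $x$ whose support has the least right endpoint $r$. Its neighbours $u\to x\to v$ both lie in $S(r)$, so $u\to v$, which shortens the cycle. Hence $\to$ generates a partial order $\prec$.

The total order is now forced by the definition of a prenet. To see that it exists, list the cells by repeatedly removing the leftmost $\prec$-minimal cell $x$. Any other remaining cell $y$ with $x\not\prec y$ is reached by a path from another minimal cell, which lies to the right of $x$. No support on this path meets $p(x)$, since otherwise $x\prec y$. So $p(y)$ lies to the right of $p(x)$. ∎

We picture columns as increasing upwards. Cells $x,x'$ are *consecutive* if $x'$ immediately follows $x$ in some column. They are *adjacent*, written $x\lessdot x'$, if $p(x)=p(x')$ and $x'$ immediately follows $x$ in every column of this support. A *run* is a sequence $x_1\lessdot\dots\lessdot x_m$ with $m\geq1$, and a *tower* is a maximal run. Each column is a concatenation of towers.

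A fibre meets each column in an interval or not at all. Therefore:

> **(F)** Two cells of a fibre are adjacent in the fibre exactly when they are adjacent in the whole prenet. The towers of a fibre are its nonempty intersections with the towers of the whole prenet.

Give each cell $x$ a lower side $x^-$ and an upper side $x^+$, and make the identifications

$$x^-=x^+\ \text{ if $x$ is a tassel},\qquad x^+=y^-\ \text{ if }x\lessdot y. \tag{1}$$

The resulting classes are the **seams**. A tower with $k$ cores has $k+1$ seams, which alternate with the cores. Let $\Sigma_S(i)$ be the chain of seams in column $i$.

The **normal form** $\hat S$ is obtained in two steps. First replace each tower by the alternating sequence of its seams and cores, regarding the seams as tassels. Then identify neighbouring columns that contain the same cells. For example, writing $c$ for a core and $t$ for a tassel, the towers $cc$ and $cttc$ both become $tctct$.

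A *merge* is a weak equivalence that either identifies two neighbouring columns containing the same cells, or absorbs one tassel into an adjacent cell.

**Lemma 2.** *Let $w:S\to T$ be a weak equivalence.*

(a) *Each fibre is a run. If $x,x'$ are consecutive and $wx\neq wx'$, then $x\lessdot x'$ if and only if $wx\lessdot wx'$.*

(b) *The map $w$ induces a bijection of towers and preserves the total order of the cores, and $\hat S=\hat T$.*

(c) *The map $w$ is a composite of merges.*

*Proof.* (a) The cells over $y$ all have support $w^{-1}(p(y))$. By (M1) they form an interval in each of these columns, so they form a run. In the second assertion, $x$ is the top of its fibre and $x'$ is the bottom of its fibre. They have equal supports exactly when their images do. They are consecutive in column $i$ exactly when their images are consecutive in column $wi$.

(b) By (a), the towers of $S$ are the preimages of those of $T$. Corresponding towers have equally many cores and occur in the same order in $S(i)$ and $T(wi)$. Since $S(i)=w^{-1}(T(wi))$, two columns contain the same cells exactly when their images do. Thus $\hat S=\hat T$. On cells with distinct images, $w$ preserves and reflects both $\prec$ and the left-to-right order of supports. These determine the total order.

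(c) Each fibre is a run with at most one core. Shrink these runs to single cells, then merge columns. ∎

## 3. ULC maps are the maps that act on seams

Call a map $f:S\to T$ **regular** if it satisfies:

> **(R)** If $x,x'$ are consecutive, and either $fx\lessdot fx'$ or $fx=fx'$ is a tassel, then $x\lessdot x'$.

For $y\in T(fi)$, let $a_i(y)$ and $b_i(y)$ be the first and last cells of $S(i)$ over $y$. Consider the rule

$$y^-\mapsto a_i(y)^-,\qquad y^+\mapsto b_i(y)^+. \tag{2}$$

If $y$ is a tassel, all cells over it are tassels. Then $a_i(y)^-=b_i(y)^+$ exactly when those in column $i$ form a run. If $y\lessdot y'$, then $b_i(y)$ and $a_i(y')$ are consecutive, and $b_i(y)^+=a_i(y')^-$ exactly when they are adjacent. Hence *$f$ is regular if and only if (2) respects (1)*, that is, if and only if it defines functions

$$f_i^*:\Sigma_T(fi)\to\Sigma_S(i).$$

Let $\mathcal D$ be the category whose objects are the normal forms. Its morphisms $X\to Y$ are all pairs $(\varphi,\alpha)$ consisting of a function $\varphi$ on columns and functions $\alpha_i:\Sigma_Y(\varphi i)\to\Sigma_X(i)$, composed in the obvious way.

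If $S(i)=S(i+1)$, then $T(fi)=T(f(i+1))$ by (M1), and $f_i^*=f_{i+1}^*$. So the column function and the $f_i^*$ of a regular map define a morphism
$$\Gamma(f):\hat S\to\hat T\quad\text{in }\mathcal D.$$

**Lemma 3.**

(a) *Regular maps form a category containing $\mathcal W$, and $\Gamma$ is a functor sending weak equivalences to identities.*

(b) *Let $w:S'\to S$ be a weak equivalence, and let $h$ be a pair of functions from the columns and cells of $S$ to those of $T$. If $hw$ is a regular map, so is $h$.*

*Proof.* (a) Rule (2) for a composite is the composite of the two rules. Weak equivalences are regular by Lemma 2(a). For these, (2) matches the seams having equally many cores below them in corresponding towers. This is the identification $\hat S=\hat T$.

(b) The map $w$ is surjective on cores, and is a monotone surjection on columns and on each $S'(i)$. So $h$ preserves cores, is a monotone surjection on columns, and satisfies (M1). A cell $x$ is first (last) in its $h$-fibre in column $wi$ exactly when the bottom (top) of the run $w^{-1}(x)$ is first (last) in its $hw$-fibre in column $i$. This gives (M2). For (R) at consecutive cells $x,x'$, apply (R) for $hw$ to the top of $w^{-1}(x)$ and the bottom of $w^{-1}(x')$, and use Lemma 2(a). ∎

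**Lemma 4.** *Every map $f:S\to T$ has a lift along every weak equivalence $g:T'\to T$. If $f$ is regular, the lift can be chosen regular.*

*Proof.* By Lemma 2(c), we may assume that $g$ is a merge.

Suppose $g$ merges columns $j'<j''$ into $j$. Duplicate the last column of $S$ over $j$. Send the second copy to $j''$ and the other columns over $j$ to $j'$. Cells and adjacency are unchanged, so this lift has the required properties.

Otherwise $g$ absorbs a tassel $t$ into a cell $y$. Say $y\lessdot t$; the other case is symmetric. Directly above each cell $b$ of the form $b_i(y)$, insert a tassel $b'$ with the same support. Let $g'$ absorb each $b'$ into $b$. Let $f'$ send each $b'$ to $t$ and agree with $f$ elsewhere.

By (M2), each column over $p(y)$ receives exactly one new cell, just above its last cell over $y$. So $f'$ is a map, and $gf'=fg'$. If $f$ is regular, we need only check (R) at the new consecutive pairs. The pairs $b,b'$ are adjacent. For a consecutive pair $b',x$,
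$$t\lessdot f'x\ \Rightarrow\ y\lessdot fx\text{ in }T\ \Rightarrow\ b\lessdot x\text{ in }S\ \Rightarrow\ b'\lessdot x.$$
So $f'$ is regular. ∎

**Proposition 5.** *A map is ULC if and only if it is regular.*

*Proof.* Let $f$ be regular, and take $g$ and $y$ as in the definition of local constancy. The run $g^{-1}(gy)$ consists of $y$ and tassels. By (R), in each column $i$, the cells of $(gf)^{-1}(gy)$ below $a_i(y)$ are tassels forming a run with $a_i(y)$. The same holds above $b_i(y)$. Absorbing these tassels gives a weak equivalence $(gf)^{-1}(gy)\to f^{-1}(y)$. So regular maps are locally constant, and by Lemma 4 they are ULC.

Conversely, let $f:S\to T$ be ULC. Form $T'$ by inserting an adjacent tassel above every cell of $T$, and let $g:T'\to T$ absorb these tassels. Choose a locally constant lift $f':S'\to T'$.

Let $t$ be any tassel of $T'$, and let $y$ be adjacent to it on either side. Apply local constancy to the merge of $t$ into $y$. By Lemma 2(b), the prenets $f'^{-1}(t)\cup f'^{-1}(y)$ and $f'^{-1}(y)$ have equally many towers. By (F), every tower of $S'$ meeting $f'^{-1}(t)$ therefore meets $f'^{-1}(y)$. So in each column, all cells over $t$ lie in the tower of the nearest cell over $y$.

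This proves (R) for consecutive cells lying both over $t$, or over $t$ and $y$. These are all the cases, because in $T'$ every tassel has an adjacent cell and no two cores are adjacent. Thus $f'$ is regular. By Lemma 3, so is $fg'=gf'$, and hence so is $f$. ∎

In particular, ULC maps form a category containing $\mathcal W$, and $\Gamma$ descends to a functor $\mathcal N\to\mathcal D$.

## 4. The localization

Let $S^\sharp$ be $S$ with a new adjacent tassel inserted on each side of each core. There are weak equivalences

$$S\xleftarrow{\ d\ }S^\sharp\xrightarrow{\ q\ }\hat S.$$

Here $d$ absorbs the new tassels into their cores. The map $q$ fixes cores and sends each tassel to the seam of its tower that has the same cores below it. With Lemma 2(b), this shows that each weak equivalence class contains exactly one normal form. Put $\iota_S=qd^{-1}:S\to\hat S$, an isomorphism in $\mathcal N$.

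**Lemma 6.** *For every weak equivalence $w:S\to T$ we have $\iota_Tw=\iota_S$.*

*Proof.* The fibre of $wd_S$ over a core $y$ is a run with one core and at least one tassel on each side of it. Send that core to $y$, and send the tassels below and above it to the new tassels below and above $y$ in $T^\sharp$. Elsewhere use $wd_S$. This defines a weak equivalence $w^\sharp:S^\sharp\to T^\sharp$ with $d_Tw^\sharp=wd_S$.

The map $w^\sharp$ takes each tassel to a tassel with the same cores below it in its tower. So $q_Tw^\sharp=q_S$, and
$$\iota_Tw=q_Td_T^{-1}w=q_Tw^\sharp d_S^{-1}=\iota_S.\qquad∎$$

Let $\mathcal N_0\subset\mathcal N$ be the full subcategory of normal forms; the inclusion is an equivalence. For regular $f:S\to T$, put

$$[f]=\iota_Tf\iota_S^{-1}:\hat S\to\hat T.$$

Then $[fg]=[f][g]$ and $\Gamma[f]=\Gamma(f)$. By Lemma 6, $[w]=\mathrm{id}$ for $w\in\mathcal W$.

Write $X=\hat S$ and $\Gamma(f)=(\varphi,\alpha)$. For a cell $y$ of $T$, define the **block** $B_y=q\big((fd)^{-1}(y)\big)$, a set of cells of $X$. It consists of the cores over $y$ and the seams $x^\pm$ of all cells $x$ over $y$. In a column, the cells over $y$ form the interval from $a_i(y)$ to $b_i(y)$. Therefore

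$$B_y\cap X(i)=\begin{cases}[\alpha_i(y^-),\,\alpha_i(y^+)]&\text{if $y^\pm$ lie in column }\varphi i,\\ \emptyset&\text{otherwise.}\end{cases}\tag{3}$$

So $\Gamma(f)$ determines the blocks.

**Proposition 7.**

(a) *For any prenet $T$, every morphism $\xi:X\to\hat T$ of $\mathcal N_0$ equals $[f]$ for a regular map $f$ with target $T$.*

(b) *The functor $\Gamma:\mathcal N_0\to\mathcal D$ is faithful.*

*Proof.* (a) Lemma 4 rewrites $g^{-1}f$ as $f'g'^{-1}$. Hence every morphism of $\mathcal N$ has the form $fw^{-1}$ with $f$ regular and $w\in\mathcal W$. Write $\iota_T^{-1}\xi\iota_X$ in this form. Lemma 6 gives $\xi=[f]$.

(b) Write $\xi:X\to Y$ as $[f]$ with $f:S\to Y$. Using Lemma 1, define a prenet $P$ with the columns of $X$ and the cells

$$\{(y,x): y\text{ a cell of }Y,\ x\in B_y\}.$$

The cell $(y,x)$ has the type and support of $x$, and each column is ordered lexicographically. Let $h:P\to Y$ be $\varphi$ on columns and the first projection on cells. By (3), $P$ and $h$ depend only on $\Gamma(\xi)$.

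Define $r:S^\sharp\to P$ by $q$ on columns and by $r(u)=(fdu,qu)$ on cells. It is monotone on each column because $fd$ and $q$ are. It is onto each column by the definition of the blocks. It inherits the support equation from $q$. It is bijective on cores because each core of $X$ lies in exactly one block. So $r$ is a weak equivalence.

Since $hr=fd$, Lemma 3(b) shows that $h$ is a regular map. Finally,
$$\xi=[fd]=[hr]=[h],$$
which depends only on $\Gamma(\xi)$. ∎

By (a), any composable string in $\mathcal N_0$ is represented by a composable string of regular maps: choose the representatives successively, starting at the target.

## 5. Proof of part 1

Put $U=\hat I$. Every map $f:S\to I$ is regular, because the hypothesis of (R) never holds. Its seam maps pick out the lowest and highest seam of each column. By Proposition 7, each object of $\mathcal N_0$ therefore has at most one morphism to $U$.

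So $\mathcal O=\mathcal N_0/U$ is a full subcategory of $\mathcal N_0$, with terminal object $U$. Any other choice of one object per weak equivalence class, such as the minimal prenets of [PT], gives an isomorphic category.

**Cardinality.** Number the cores of each prenet in increasing order. By Lemma 2(b), this functor to $\mathrm{Fin}$ sends weak equivalences to identities. So it descends to $\mathcal N$, and $|U|=\{1\}$.

**Fibres.** Let $\xi=[f]:X\to Y$ be a morphism of $\mathcal N_0$, with $f:S\to T$, and let $y$ be a core of $Y$. Set

$$\mathrm{Fib}_y(\xi)=\widehat{f^{-1}(y)}.$$

By (F), this is the block $B_y$, with neighbouring columns identified when they contain the same cells. By (3), it depends only on $\xi$, and so does the inclusion of its seams among those of $X$. It belongs to $\mathcal O$, since (M2) says that $f^{-1}(y)\to I$ is a map.

A morphism $\xi\eta\to\xi$ over $Y$ is given by some $\eta=[g]$, where $g$ is regular with target $S$. The restriction

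$$g_y:(fg)^{-1}(y)\to f^{-1}(y)$$

inherits (M1) and (M2) from $g$, and inherits (R) by (F). Send this morphism to $[g_y]$. The column and seam maps of $g_y$ are restrictions of those of $g$. So $\Gamma(g_y)$ depends only on $\xi$ and $\eta$, and by Proposition 7(b) so does $[g_y]$.

**Axioms.** We may now compute with any composable representatives $h,g,f$.

- Functoriality holds because $(gh)_y=g_yh_y$ and $\mathrm{id}_y=\mathrm{id}$.
- (O1) holds because a fibre carries the induced order on its cores.
- (O2) holds because a fibre of an identity map over a core is a single core, with normal form $U$.
- (O3) holds because for $f:S\to I$ the fibre is $S$ and $g_y=g$.
- (O4) holds because, for a core $x$ over $y$, we have $g_y^{-1}(x)=g^{-1}(x)$ and $(h_y)_x=h_x$. ∎

## 6. Proof of part 2

For a 2-tree $A$, let $JA$ be the normal form with columns $A_1$ and a separate tower in each column. The cores of the tower in column $i$ are the elements of $A_2$ over $i$. All supports are singletons, so (M2) is automatic and $JA$ maps to $I$.

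A morphism $\xi:JA\to JB$ induces a function $\varphi$ on columns and a function $|\xi|$ on cores. By Proposition 7(a) and (M1), these form a tree map $\Phi(\xi):A\to B$. The assignment $\Phi$ preserves identities and composition. We show that it is bijective on hom-sets; its inverse is then the required functor $J$.

*Injectivity.* Write $\Gamma(\xi)=(\varphi,\alpha)$. By (2), the cores of column $i$ below $\alpha_i(\sigma)$ are exactly those mapped below the seam $\sigma$. A seam of a tower is determined by the cores below it. So $\Phi(\xi)$ determines $\Gamma(\xi)$, and hence $\xi$.

*Surjectivity.* Given $u:A\to B$, build a prenet $S$ with columns $A_1$ and singleton supports. In column $i$, go through the cells $y$ of $JB(ui)$ in order. For each $y$, list the elements of $A_2$ over $i$ that $u$ sends to $y$, or one new tassel if there are none.

Sending these cells to $y$ defines a map $f:S\to JB$. It is regular because each column of $S$ is a single tower, so the conclusion of (R) always holds. We have $\hat S=JA$ and $\Phi[f]=u$. ∎

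We also recover the fact, proved in [PT, §4], that $J$ remains fully faithful when *all* prenet maps are localized at $\mathcal W$. By Lemma 4, a morphism $JA\to JB$ there has the form $fw^{-1}$. Each column of the source of $f$ is a single tower, so $f$ is regular. This gives fullness. Faithfulness holds because the actions on cores and on the columns of the normal form are defined for all maps and invert $\mathcal W$.

## 7. Proof of part 3

Given a map $f:S\to T$, to *contract* the fibre over $y$ is to replace it by one cell of the same type as $y$, with support $f^{-1}(p(y))$. In each column this shrinks an interval to a point, so the result is a prenet by Lemma 1. Contracting any set of fibres factors $f$ into two maps. Indeed, (M1) is clear, and (M2) holds because each fibre of either factor is a single cell or a fibre of $f$.

It suffices to factor a morphism $\xi:X\to Y$ of $\mathcal N_0$. List the cores of $Y$ as $y_1,\dots,y_n$, in any order. By Proposition 7(a), $\xi=[f]$ for a regular map $f:S\to Y^\sharp$.

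**Step 1: contract the fibres over all tassels.** This factors $f$ as
$$S\xrightarrow{c_0}S^0\xrightarrow{e}Y^\sharp.$$
The fibres of $c_0$ over cores are single cores.

We check that $c_0$ is regular. Let $x,x'$ be consecutive. If $c_0x=c_0x'$ is a tassel, so is $fx=fx'$, and hence $x\lessdot x'$.

Suppose instead that $c_0x\lessdot c_0x'$. If $fx=fx'$, both cells lie in an uncontracted fibre, and $x\lessdot x'$ by (F). Otherwise $fx,fx'$ are consecutive, and they are in fact adjacent:

- If one is a core, this holds because every core of $Y^\sharp$ has an adjacent cell on each side.
- If both are tassels, it follows from (M1), because their $e$-fibres are the adjacent single cells $c_0x$ and $c_0x'$.

Regularity of $f$ now gives $x\lessdot x'$.

**Step 2: contract the remaining fibres one at a time.** Consider $de:S^0\to Y$. Its fibre over a tassel is a single tassel. Its fibre over $y_k$ is $f^{-1}(y_k)$ with a *cap* at each end, that is, a tassel spanning all columns of the fibre. Contract the capped fibres over $y_1,\dots,y_n$ in turn:

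$$S\xrightarrow{c_0}S^0\xrightarrow{c_1}S^1\to\cdots\xrightarrow{c_n}S^n\to Y.$$

The last map is a weak equivalence, since each of its fibres is one cell of the right type.

Each $c_k$ with $k\ge1$ is regular. Its fibres over tassels are single cells, so we need only consider consecutive $x,x'$ with $c_kx\lessdot c_kx'$. Then $x$ is a whole fibre of $c_k$ or an upper cap, and $x'$ is a whole fibre or a lower cap. Both therefore have the common support of their images. By (M1) they are consecutive in every column of that support, so $x\lessdot x'$.

Thus $\xi=[df]=[c_n]\cdots[c_1][c_0]$. For $k\geq1$, only one fibre of $c_k$ has more than one cell, so all the factors are elementary. If $n\ge1$, then $[c_1c_0]$ is also elementary, so $n$ factors suffice. ∎

## 8. Two differences from the original proof

These remarks are not used above.

**The ULC criterion.** In [PT, §5] it is stated that a locally constant map is ULC as soon as the fibres over adjacent cores have matching boundaries. This omits a condition over tassels that form a tower on their own.

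For example, take a tassel with support $\{1,2\}$, followed by tassels with supports $\{1\}$ and $\{2\}$. Map this prenet to a single tassel. The map is locally constant and there are no cores. But (R) fails, so the map is not ULC. We have used the definition of ULC in [PT], and Proposition 5 replaces that criterion.

**The caps.** The factorization in [PT, §5] inserts a separating tassel only between cores that are adjacent in the target. This is not always enough.

Take cores $a,b,c$ with supports $\{1\},\{2\},\{3\}$, followed by cores $u,v$ with supports $\{1,2\},\{3\}$. The map with fibres $\{a,b\},\{c\},\{u,v\}$ is regular, and its target has no adjacent cells. Contracting $\{a,b\}$ first creates a cell adjacent to $u$. That contraction violates (R) at the pair $a,u$, so it is not ULC. The caps in §7 prevent this.
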